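\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}

\begin{document}
\title{Solidification of Random Packings at Finite Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simply connected figure in the plane whose uniformly random packings have a unique infinite interlocked component at all sufficiently high densities below the maximum, and none at low densities. In the example of Bowen, Lyons, Radin and Winkler, such a component was known only at infinite pressure. Here the entropy is finite, and the conclusion also holds for every Gibbs measure at large finite activity. We give examples in all higher dimensions as well.
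\end{abstract}
\maketitle

\section{Introduction}

Disks of diameter 1 are packed most densely by centering them on a triangular lattice, with $2/\sqrt3$ disks per unit area. Each disk then touches six others, and the whole packing hangs together. How much of this coherence survives in a packing chosen at random at a slightly lower density?

Bowen, Lyons, Radin and Winkler \cite{BLRW} gave an answer for a specially designed ``zipper'' tile; see also \cite{BLRW2}. Call two tiles {\bf linked} if one cannot be carried arbitrarily far from the other by a continuous motion without overlap. They found a density $d_1$ from which point on the uniformly random packing is a mixture of two perfect crystals, and so has an infinite linked component. At low density it has none.

Their proof counts degrees of freedom. Above $d_1$ every packing of a large torus contains rigidly joined tiles. The packings therefore form a set of Lebesgue measure zero, and ``uniform'' has to mean Hausdorff measure in the top dimension. Physically, the pressure is infinite and there are no defects. They expected the infinite linked component to persist below $d_1$, where the pressure is finite, but left this open \cite[\S5]{BLRW}. They also left open the extension to higher dimensions.

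Later work took up their conjecture that dense random packings of ordinary disks percolate when disks within distance $\varepsilon$ are joined. For Gibbs measures at high activity, Aristoff \cite{Ar} proved this when $\varepsilon$ exceeds the radius, and Magazinov \cite{Mag} proved it for every $\varepsilon>0$. Linking asks for more than proximity. Two crystalline grains with different orientations can press against each other without interlocking, and a network of such grain boundaries, however sparse, could leave every linked component finite.

In this paper we obtain an infinite linked component at finite pressure. We use a new tile, a disk whose rim carries many tiny locks and keys. Two tiles can come very close only by locking together. Yet the locks are so varied that, wherever the neighbors of a tile may be, some rotation of the tile fits them all. Grain boundaries are then no obstacle. In dimensions three and up a simpler construction works.

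Two ideas are borrowed. A nearly round tile whose rotation selects the features shown to its neighbors appears in the work of Demaine et al.\ \cite{Dem} on simulating tile systems. The method of Section \ref{sec:high} is Magazinov's: measure defects by Voronoi areas, find thin strips with few defects, and repair them by pulling disks one at a time toward a distant point. His theorem cannot be quoted here, because the orientations reweight the centers by factors that can be exponential in the volume, and because we fix the density rather than the activity. We therefore give a complete proof.

We do not settle the question for the zipper tile itself, and we do not show that our limiting measures are unique.

\section{Description of the tile}

Let $\delta:=10^{-3}$, let $N$ be a large integer, and put $s:=2\pi/(N\delta)$. Fix a center and a direction. The point at distance $\frac12+s^2u$ from the center, and at counterclockwise angle $st$ from the direction, is given the coordinates $(t,u)$. We call $u$ its {\bf height}. Rotation by $2\pi/N$ adds $\delta$ to $t$. The {\bf core} is the disk $u\le0$, and the {\bf base} is the disk $u\le\delta^2$.

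To put a {\bf coupler} on the base in the given direction is to do three things.
\begin{itemize}
\item Cut out the {\bf notch} $\{|t|<3\delta,\ u>0\}$.
\item Attach the {\bf key}, which is the union of the stem $[4-\delta,4+\delta]\times[0,6]$ and the head $[3.9,4.1]\times[5.9,6.1]$.
\item Attach the {\bf lock}, which is $[-5,-3]\times[0,4]$ with the chamber $(-4.5,-3.5)\times(1,3)$ and the slit $(-4-5\delta,-4+5\delta)\times[3,4]$ removed.
\end{itemize}

A set of directions is {\bf spaced} if any two of them make an angle greater than $11s$. The tile $T$ is the base with couplers in a spaced set of directions $2\pi j/N$, $j\in J\subset\Z/N\Z$. It is a closed topological disk. It contains the core and lies in the {\bf outer disk} $u\le7$, so it is as close as we like to a round disk when $N$ is large.

It remains to choose $J$. The {\bf grid} of a copy of $T$ rotated by $\theta$ is the set of directions $\theta+2\pi j/N$, $j\in\Z/N\Z$. Its {\bf pattern facing} a direction $\alpha$ is the set of grid directions within angle $11s$ of $\alpha$ that carry couplers. This pattern determines the part of the tile within angle $6s$ of $\alpha$. A {\bf turn} is a rotation of a tile about its center by a multiple of $2\pi/N$; it preserves the grid.

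We require $J$ to be {\bf universal}: given at most six directions, pairwise at least $55^\circ$ apart, and for each of them a spaced set of grid directions within angle $11s$ of it, some turn makes these sets the patterns facing those directions. Lemma \ref{lem:J} provides such a $J$.

\section{Statement of Results}

A {\bf packing} is a collection of translated and rotated copies of $T$ with disjoint interiors. A copy is specified by its position $(x,\theta)$, and positions carry the measure $dx\,d\theta/2\pi$. Packings converge when their positions converge on compact sets. A {\bf linked component} is a connected component of the graph whose edges are the linked pairs.

{\bf Density} means the number of tiles per unit area. Since cores do not overlap, it is at most $d_{\max}:=2/\sqrt3$.

Let $Z_{n,m}$ be $1/m!$ times the measure of the set of $m$-tuples of positions that pack the torus $\R^2/(n\Z)^2$. When $Z_{n,m}>0$, let $\mu_{n,m}$ be the normalized measure on this set, regarded as a measure on periodic packings of the plane. As in \cite{BLRW}, $\mu^{(d)}$ denotes any weak* limit of $\mu_{n,m}$ with $n\to\infty$ and $m/n^2\to d$.

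A {\bf Gibbs measure at activity} $z$ is a probability measure on packings of the plane with the following property. Given the tiles centered outside a bounded Borel set, those centered inside form a Poisson process of intensity $z\,dx\,d\theta/2\pi$ conditioned on completing a packing.

From now on $N$ is fixed and sufficiently large.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For each $0<d<d_{\max}$ there is $C<\infty$ such that $Z_{n,m}\ge e^{-Cm}$ when $n$ is large and $m/n^2$ is near $d$.
\item[(b)] There is $d_+<d_{\max}$ such that for $d_+<d<d_{\max}$, under every $\mu^{(d)}$, there is almost surely exactly one infinite linked component. The probability that it contains the tile centered nearest the origin tends to $1$ as $d\to d_{\max}$.
\item[(c)] There is $z_+<\infty$ such that for $z>z_+$, under every Gibbs measure at activity $z$, there is almost surely exactly one infinite linked component.
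\end{enumerate}
\end{thm}

By (a), the entropy per tile is finite at every density below the maximum. In particular, our $\mu_{n,m}$ agrees there with the top-dimensional measure of \cite{BLRW}.

\begin{pro}\label{pro:low}
If $d<1/8$, then all linked components are finite almost surely under every $\mu^{(d)}$. The same holds under every Gibbs measure at activity $z<1/4$.
\end{pro}

In $\R^k$ we make the same definitions, using Haar probability measure on $SO(k)$. If packings exist but $Z_{n,m}=0$, we use the top-dimensional Hausdorff measure, as in \cite{BLRW}.

\begin{thm}\label{thm:higher}
Let $k\ge3$ and $d_0>0$. There is a polyhedral topological ball in $\R^k$ such that $Z_{n,m}\ge2^{-m}$ for all large $n$ and all $m\le\lfloor n/4\rfloor^k$, and such that every $\mu^{(d)}$ with $d>d_0$ almost surely has an infinite linked component. For small enough $d$ there is almost surely none.
\end{thm}

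Thus linking can be made to set in at an arbitrarily small fraction of a density at which the entropy is still finite.

\section{Tile properties}

\begin{lem}\label{lem:J}
For large $N$ there is a spaced universal set $J$.
\end{lem}

\begin{proof}
Let $J_0$ be a uniformly random subset of $\Z/N\Z$. Let $J$ consist of the elements of $J_0$ having no other element of $J_0$ within distance $11/\delta$. Then $J$ is spaced.

Fix a list of at most six prescribed patterns. A given turn realizes them provided that $J_0$ agrees with them on the corresponding intervals and is empty on margins of length $11/\delta$ on both sides. This condition involves at most six disjoint intervals of length at most $\ell:=44/\delta+1$, so it has probability at least $2^{-6\ell}$.

The intervals of one turn meet those of fewer than $72\ell$ turns. Hence we can choose at least $N/(72\ell)$ turns whose intervals are all disjoint. The probability that none of them works is at most $(1-2^{-6\ell})^{N/(72\ell)}$. There are only $O(N^6)$ lists, so a union bound finishes the proof.
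\end{proof}

Consider two tiles whose centers are at distance $1+s^2g$, where $g\ge0$. Give a point coordinates $(t,u)$ for the first tile and $(t',u')$ for the second, measuring angles in each case from the direction of the other center. The triangle inequality gives $u+u'\ge g$. A point in both outer disks therefore has $g\le14$ and $|u|,|u'|\le7$. It also has $\cos st\ge1/(1+14s^2)$, and likewise for $t'$, so $|t|,|t'|<6$. Thus overlap depends only on the patterns with which the two tiles face each other.

Take the first center as the origin and the line of centers as the horizontal axis. Up to $O(s^4)$, the abscissa of the point equals both $\frac12+s^2(u-t^2/4)$ and $\frac12+s^2(g-u'+t'^2/4)$. Up to $O(s^3)$, its ordinate equals both $st/2$ and $-st'/2$. Hence
\begin{equation}\label{eq:change}
t'=-t+o(1),\qquad u+u'=g+t^2/2+o(1)
\end{equation}
as $N\to\infty$, uniformly for bounded $t,u,g$.

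\begin{lem}\label{lem:fit}
Two tiles have disjoint interiors in each of the following cases:
\begin{enumerate}
\item[(i)] $g\ge2\delta^2$, and they face each other with empty patterns;
\item[(ii)] $0\le g\le2\delta^2$, and each faces the other with a single coupler, within angle $s\delta/2$ of the line of centers.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) only the bases could overlap, and they do not.

In case (ii), a point interior to both notched bases has $u,u'<\delta^2$. By \eqref{eq:change}, $|t|,|t'|<2.1\delta$. This is within the angular range of both notches, so $u,u'<0$, contrary to $u+u'\ge g$.

A point of the second tile's lock has $t\in[2.99,5.01]$ and $u>0.4$. The only part of the first tile that can contain it is the key. By symmetry, it remains to show that the second tile's key misses the first tile.

Measure angles from the first tile's coupler. By \eqref{eq:change}, the head has angular coordinate within $0.11$ of $-4$ and height in $[1.5,2.6]$, so it lies in the chamber. The stem has angular coordinate within $3\delta$ of $-4$ and height above $1.9$. Each of its points is therefore in the chamber, in the slit, or above the lock.
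\end{proof}

Put $\eta:=s^2\delta^2/2$. Two centers are {\bf adjacent} if their distance is at most $1+\eta$.

\begin{lem}\label{lem:link}
Two tiles with disjoint interiors and adjacent centers are linked.
\end{lem}

\begin{proof}
Here $g<\delta^2$. The line of centers passes through a notch of each tile, since otherwise the base of one would enter the core of the other.

Let $p$ be the midpoint of the head of the second tile's coupler. By \eqref{eq:change}, its coordinates relative to the first tile's coupler are within $0.02$ of $(-4,2)$. So $p$ is inside the rectangle $\mathcal R:=[-4.75,-3.25]\times[0.5,3.5]$. The boundary of $\mathcal R$ lies in the interior of the lock, except where it crosses the slit.

Hold the first tile fixed, move the second continuously without overlap, and suppose that $p$ reaches $\partial\mathcal R$. Since $p$ is interior to the head, it must do so in the closure of the slit, at height $3.5$. Measure angles from the current line of centers. At $p$ we have $u+u'=9.5$, so $|t|<4.4$ by \eqref{eq:change}.

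Let $q$ be obtained from $p$ by adding $0.015$ to $t$ and keeping $u$ fixed. Then $q$ is interior to the lock. By \eqref{eq:change}, the coordinates of $q$ for the second tile differ from those of $p$ by less than $0.02$ in $t'$ and less than $0.07$ in $u'$. So $q$ is also interior to the head, a contradiction. Thus $p$ never leaves $\mathcal R$.
\end{proof}

Call two tiles {\bf neighbors} if their outer disks meet. Linked tiles are neighbors, and the centers of neighbors are less than $1.1$ apart. If all centers are at least $1$ apart, then the directions from a tile to its neighbors are at least $55^\circ$ apart, so there are at most six neighbors.

\begin{lem}\label{lem:turn}
Add finitely many tiles, with any orientations, to a packing, in such a way that all centers are at least $1$ apart. Then one can turn the new tiles and their neighbors so as to obtain a packing.
\end{lem}

\begin{proof}
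For each pair of neighbors that includes a new tile, prescribe the patterns of Lemma \ref{lem:fit}. In case (ii), use the grid directions nearest the line of centers. For each pair of old neighbors, prescribe the patterns with which they now face each other. By universality, each new tile and each neighbor of a new tile has a turn that meets all its prescriptions. The other tiles meet theirs already.
\end{proof}

In particular, suppose $m$ centers are at least $1$ apart. Every vector of orientations is carried to a packing by one of $N^m$ measure-preserving shifts. So the orientations that give a packing have measure at least $N^{-m}$.

\medskip
\noindent{\em Proof of Theorem \ref{thm:main}(a):}
For some $c>0$ depending on $d$, the torus has room for $m$ points of a triangular lattice of spacing $1+3c$. Let each center range over the disk of radius $c$ about one of them. This gives $Z_{n,m}\ge(\pi c^2/N)^m$. \qed

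\section{High Density}\label{sec:high}

By Lemma \ref{lem:link}, we are looking for long paths of adjacent centers. A {\bf cluster} is a connected component of the adjacency graph. Throughout, $X$ is a set of centers at least $1$ apart, $B(x,r)$ is a closed disk, $|U|$ is the area of $U$, and $v:=\sqrt3/2$.

Let $W(x)$ be the intersection of $B(x,2)$ with the Voronoi cell of $x\in X$. We use the theorem of Fejes T\'oth \cite[Ch.~III]{FT} that every Voronoi cell has area at least $v$, with equality only for a regular hexagon of inradius $\frac12$.

If the cell reaches distance $1$ from $x$, then $W(x)$ contains the convex hull of $B(x,\frac12)$ and a point at distance $1$, so $|W(x)|>0.956$. Hence $|W(x)|\ge v$ always, with the same case of equality. Now $|W(x)|$ depends continuously on the centers within distance $4$ of $x$. By compactness there is $\sigma\in(0,0.01)$ such that $|W(x)|<v+\sigma$ forces six centers to lie within $\eta/10$ of the vertices of a regular hexagon of circumradius $1$ about $x$. Call $x$ {\bf regular} if $|W(x)|<v+\sigma$, and {\bf irregular} otherwise.

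If $x$ is regular, then for each unit vector $e$ there is a center $x_1$ with
\begin{equation}\label{eq:step}
|x_1-x|\le1+\eta/10,\qquad (x_1-x)\cdot e\ge0.8 .
\end{equation}
Take $e$ to point toward a point $q$. Then $|x_1-q|^2\le|x-q|^2-0.09$ if $|x-q|\ge0.7$, and $|x_1-q|\le|x-q|-0.7$ if $|x-q|\ge3$.

\begin{lem}\label{lem:walk}
Let $x\in X$ and $q\in\R^2$, and suppose all centers within distance $1$ of the segment $[x,q]$ are regular. Then a path of adjacent centers, all within distance $1$ of the segment, joins $x$ to a center within $0.7$ of $q$. If $q\in X$, the path ends at $q$.
\end{lem}

\begin{proof}
Advance a target from $x$ to $q$ in steps of length at most $0.3$. After each step, use \eqref{eq:step} to approach the target until it is within $0.7$.
\end{proof}

Let $\omega:=1-v/|W(x)|$ on each $W(x)$, and $\omega:=1$ elsewhere. The {\bf waste} in a region $U$ is $w(U):=\int_U\omega$. Thus $w(W(x))\ge\sigma$ when $x$ is irregular. For a disk or square $U$ of diameter at least $1$,
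\begin{equation}\label{eq:count}
\bigl|\,w(U)-|U|+v\,\#(X\cap U)\,\bigr|\le C_0\operatorname{diam}U
\end{equation}
with an absolute constant $C_0$, because only the centers within $2$ of $\partial U$ contribute to the left side.

Let $S$ be a strip $[-2R,2R]\times[h,h+H]$. Its {\bf inner part} consists of the points at distance at least $2$ from its complement. We say $S$ is {\bf crossed} if a path of adjacent centers in $S$ runs from abscissa at most $-R$ to abscissa at least $R$.

A {\bf move} replaces a center $x$ by a point $x'$ with $|x-x'|\le1$. We require that both lie in the inner part of $S$, that the centers remain at least $1$ apart, and that $x'$ be irregular afterwards.

Put $\kappa:=\eta^2/100$. Let $\G_0$ be the set of $X$ for which $S$ is crossed. Let $\G_{i+1}$ consist of $\G_i$ together with those $X$ having a center $x$ such that the destinations of the moves of $x$ leading into $\G_i$ fill an area of at least $\pi\kappa^2$.

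The point of the next lemma is that the number of moves does not grow with $R$.

\begin{lem}\label{lem:repair}
For each $\beta>0$ there are $H$, $R_0$ and $i_0$ such that, if $R\ge R_0$ and $w(S)\le\beta H$, then $X\in\G_{i_0}$.
\end{lem}

\begin{proof}
We describe a procedure which at each step names a center and a disk of radius $\kappa$ of destinations. Whichever destinations are chosen, it produces a crossing in a bounded number of moves. The lemma then follows by backward induction.

Put $b:=20\beta$, and choose $K\ge100/\eta$ such that $(K-4)^2>bK$ and $\sigma K>11b+40C_0$. Put
\[
M:=\lceil3bK/\sigma\rceil+2,\qquad L_*:=100K(100M)^M,
\]
and take $H:=100L_*$ and $R_0:=1000L_*$.

\smallskip
{\em Grouping the defects.} There is a horizontal line in the middle third of $S$, the {\bf axis}, such that for every $r>0$ the part of $S$ within distance $r$ of it has waste at most $br$. Indeed, by Vitali's covering lemma the ordinates for which this fails have measure at most $6\beta H/b<H/3$.

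Let the {\bf band} be the set of points in the inner part of $S$ within $2K$ of the axis. Mark the abscissas of the irregular centers in the band, and also $\pm R$. There are at most $M$ marks.

Let $L_j:=100K(100M)^j$. For some $j<M$, none of the gaps between consecutive marks lies in $(L_j/M,\,100L_j]$. With $L:=L_j$, the marks then fall into groups of diameter at most $L$, separated by more than $100L$.

A square of side $K$ on the axis contains a center, since otherwise its waste would be at least $(K-4)^2>bK$. Starting from such a center, we may apply Lemma \ref{lem:walk} along any segment between two groups that keeps distance $2$ from the marks and from the edges of the band.

\smallskip
{\em Passing one group.} Let $y$ be a center within $0.7$ of the point of the axis $L/2$ to the right of the group. Let $y^*$ be a center within $0.7$ of the point of the axis $20L$ to the left of $y$. Clusters are now formed within $S$, and $A$ denotes the current cluster of $y^*$.

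While $y\notin A$, let $x$ be a center of $A$ nearest to $y$. Put
\[
D:=|x-y|,\qquad e:=(y-x)/D,\qquad q:=x+\eta e/2,
\]
and replace $x$ by any $x'\in B(q,\kappa)$. We abort if $D>9L$, and shall show that this does not happen.

No member of the initial cluster of $y$ is ever moved. For the first one to be moved would belong to $A$ while that cluster was intact, and then $y\in A$. By Lemma \ref{lem:walk}, every point of $B(y,K)$ is within $0.7$ of that cluster, so no other center can lie in $B(y,K)$. Therefore $D>K$.

Next we check that centers stay $1$ apart. A center $p\notin A$ has $|p-x|>1+\eta$, so $|p-x'|>1+\eta/4$. A center $p\in A\setminus\{x\}$ has $|p-y|\ge D$, which gives $(p-x)\cdot e\le|p-x|^2/(2D)$. Hence
\[
|p-q|^2\ge|p-x|^2\Bigl(1-\frac{\eta}{2D}\Bigr)+\frac{\eta^2}4\ge1+\frac{\eta^2}5,
\]
and $|p-x'|>1$.

We claim that the following holds at all times.
\begin{quote}
$(*)$ If a center $p$ has been moved, then every center $p_1$ with $|p_1-y|\le|p-y|-0.7$ satisfies $|p_1-p|>1+\eta/10$.
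\end{quote}
Only pairs involving $x'$ need checking. If $p=x'$, then $p_1$ is nearer to $y$ than $x$ was. So $p_1\notin A$, and $|p_1-x'|>1+\eta/4$. If $p_1=x'$, then $|p-y|\ge D+0.6$, and we may assume $|p-x|\le2$. In that case
\[
(x-p)\cdot e=\frac{|p-y|^2-D^2-|p-x|^2}{2D}\ge\frac12 .
\]
So $|q-p|^2\ge1+\eta/2$, and $|x'-p|>1+\eta/10$. This proves $(*)$.

By \eqref{eq:step} and the remark following it, $(*)$ shows that every moved center is irregular and stays so. In particular, our steps are moves.

Suppose now that we abort. Consider the rectangle of points within $K$ of the axis and between $2L$ and $8L$ to the left of $y$. Let $X_0$ be the set of initial centers within $0.7$ of this rectangle. Each point of the rectangle is within $0.7$ of $X_0$, so $\#X_0\ge LK$.

Every $x_0\in X_0$ is initially joined to $y^*$ by a path whose other centers are all farther from $y$ than $x_0$ is. To see this, take two steps \eqref{eq:step} to the left, each of which increases the distance from $y$ by at least $0.7$. Then apply Lemma \ref{lem:walk} along the segment to $y^*$, on which the distance from $y$ increases.

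Let $\rho<9L$ be the initial distance from $x_0$ to $y$, and consider the first time that $D>\rho$. No center initially farther than $\rho$ from $y$ has yet been moved. If $x_0$ had not been moved either, it would be in $A$, giving $D\le\rho$. So all of $X_0$ has been moved by the time we abort.

These centers are then irregular and within $9L$ of $y$. Hence the disk $\Delta:=B(y,10L)$ has waste at least $\sigma LK$. But initially $w(\Delta)\le11bL$, and the number of centers in $\Delta$ has not changed. By \eqref{eq:count}, we still have $w(\Delta)\le(11b+40C_0)L$. This contradicts the choice of $K$.

Each move lowers $\sum_{p\in X\cap\Delta}|p-y|$ by at least $\eta/4$. So after $O(L_*^3/\eta)$ moves we have $y\in A$.

\smallskip
{\em Passing all groups.} Treat the groups from right to left, beginning with the one containing $R$ and ending with the one containing $-R$. The moves for one group take place within $9L$ of its $y$. They therefore affect neither the argument for the next group nor the path, given by Lemma \ref{lem:walk}, from $y^*$ to the next $y$. Since the cluster of the current $y$ is never disturbed, the first $y$ ends up joined to the last $y^*$. This is a crossing, and it took $O(ML_*^3/\eta)$ moves.
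\end{proof}

We now pass to probabilities. Let $Q:=[-3R,3R]^2$. Let $m_0$ be the number of points of a fixed triangular lattice of spacing $1+3/R$ that lie in $[-3R+3,3R-3]^2$. Then $m_0\ge|Q|/v-O(R)$. Call $Q$ {\bf full} if it contains at least $m_0$ centers. By \eqref{eq:count}, a full $Q$ has $w(Q)\le C_1R$, with $C_1$ absolute.

Call the origin {\bf open} if the strip $[-2R,2R]\times[-R/4,R/4]$ is crossed, and the same is true with the two coordinates exchanged.

Condition on the tiles centered outside $Q$ and on the number centered inside. Under $\mu_{n,m}$ with $n$ large, or under a Gibbs measure, the tiles inside are then uniformly distributed subject to forming a packing. Denote this conditional law by $\P$.

\begin{lem}\label{lem:cross}
There is a constant $C$ such that for all large $R$, and every such conditioning that makes $Q$ full, $\P(\text{the origin is not open})\le C/R$.
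\end{lem}

\begin{proof}
It suffices to treat horizontal crossings. Take $\beta:=6C_1$, and take $H$ and $i_0$ from Lemma \ref{lem:repair}. Choose nonoverlapping strips $S_1,\dots,S_l$ of height $H$ in $[-2R,2R]\times[-R/4,R/4]$, with $l\ge R/(3H)$. At least half of them have waste at most $\beta H$.

Fix $j$, and consider moves in $S_j$. Let $\A_j$ be the event that no other strip is crossed; moves in $S_j$ preserve it. Let $I$ be the number of irregular centers in the inner part of $S_j$. A move affects only the centers within distance $5$ of $x$, so it increases $I$ by at most $121$.

Under $\P$, the centers have a density proportional to $f(X)$, the measure of the set of orientations that give a packing. Suppose that a move takes $X$ to $X'$. By Lemma \ref{lem:turn}, each admissible vector of orientations for $X$ becomes admissible for $X'$ after we turn the moved tile and its at most six neighbors, all of which are centered in $Q$. Hence $f(X)\le N^7f(X')$.

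Integrate this inequality over all triples $(X,x,x')$ in which $X\in\A_j\cap(\G_{i+1}\setminus\G_i)$, $I(X)\le I_0$, and the move leads into $\G_i$. For each such $X$, the destinations fill an area of at least $\pi\kappa^2$. For a given $X'$, the point $x'$ is one of at most $I_0+121$ irregular centers, and $x$ lies in $B(x',1)$. Therefore
\begin{multline*}
\P(\A_j\cap\G_{i+1}\cap\{I\le I_0\})\\
\le\Bigl(1+\frac{N^7(I_0+121)}{\kappa^2}\Bigr)\,\P(\A_j\cap\G_i\cap\{I\le I_0+121\}).
\end{multline*}

If $w(S_j)\le\beta H$, then $I\le\beta H/\sigma$, and $X\in\G_{i_0}$ by Lemma \ref{lem:repair}. Iterating $i_0$ times gives
\[
\P(\A_j\cap\{w(S_j)\le\beta H\})\le C_2\,\P(\text{$S_j$ is the only strip crossed}),
\]
where $C_2$ depends neither on $R$ nor on the conditioning. The events on the right are disjoint for different $j$. Summing over $j$, we get $\frac l2\,\P(\text{no strip is crossed})\le C_2$.
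\end{proof}

\begin{lem}\label{lem:full}
Fix $R\ge1$ and $\xi>0$. Let $Q_1,\dots,Q_r$ be translates of $Q$ at mutual distance at least $2$. The probability that none of them is full is at most $\xi^r$ in each of these cases:
\begin{enumerate}
\item[(i)] under any Gibbs measure whose activity exceeds some $z(R,\xi)$;
\item[(ii)] under $\mu_{n,m}$, when $m/n^2$ exceeds some $d(R,\xi)<d_{\max}$ and $n$ is large enough for the squares to embed in the torus at mutual distance at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m_0$ centers in $Q$, each within $1/R$ of one of the lattice points above. These tiles cannot meet tiles centered outside $Q$. By Lemma \ref{lem:turn}, the packings so obtained have measure at least $c:=(\pi/(R^2N))^{m_0}$. On the other hand, all configurations of $i$ tiles in $Q$ have measure at most $|Q|^i/i!$.

So for $z\ge1$, the conditional probability that $Q$ is not full, given the outside, is at most $e^{|Q|}/(cz)$. Successive conditioning gives (i).

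For (ii), we first bound the room left for a further tile. A point at distance at least $1$ from all centers has $\omega\ge1-v/0.956>1/11$. The total waste of $j$ centers on the torus is $n^2-vj$. Hence, for $m\le j\le n^2/v$,
\[
Z_{n,j+1}\le\frac{11(n^2-vj)}{j+1}\,Z_{n,j}\le\tau Z_{n,j},\qquad \tau:=11\Bigl(\frac{n^2}m-v\Bigr).
\]
For larger $j$, both partition functions vanish. Note that $\tau\to0$ as $m/n^2\to d_{\max}$; we assume $\tau\le1$.

Let $i_1,\dots,i_r<m_0$. Let $Y$ be the measure of the packings by $m-\sum i_a$ tiles centered outside the squares. Refilling all the squares as above shows that
\[
Yc^r\le Z_{n,\,m+\sum(m_0-i_a)}\le\tau^rZ_{n,m}.
\]
So the probability that each $Q_a$ contains exactly $i_a$ centers is at most $(\tau/c)^r\prod_a|Q|^{i_a}/i_a!$. Summing over the $i_a$ gives the bound $(\tau e^{|Q|}/c)^r$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:main}(b) and (c):}
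Define openness of each site of $(R/2)\Z^2$ by translation, and call the other sites closed. Choose $\xi$ with $(4\xi)^{1/1250}<1/100$. Then choose $R$ so that the bound in Lemma \ref{lem:cross} is below $\xi$, and take $d_+$ and $z_+$ from Lemma \ref{lem:full}.

Any finite set $F$ of sites contains $r\ge\#F/625$ sites whose translates of $Q$ are at mutual distance at least $2$. Suppose all of them are closed. Then either at least half of these squares are not full, or at least half are full but belong to closed sites. Apply Lemma \ref{lem:full} in the first case, and Lemma \ref{lem:cross} with successive conditioning in the second. This gives
\begin{equation}\label{eq:peierls}
\Pr(\text{all sites of $F$ are closed})\le2^r\xi^{r/2}\le100^{-\#F}
\end{equation}
for the Gibbs measures in (c), and for $\mu_{n,m}$ with $m/n^2>d_+$ and $n$ large. Being crossed is preserved under limits of packings, so the event in \eqref{eq:peierls} is an open set. Hence the bound passes to $\mu^{(d)}$.

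By \eqref{eq:peierls}, the probability that a given site starts a path of $j$ closed sites, diagonal steps allowed, is at most $(8/100)^j$. Peierls's argument (see \cite{G}) now shows that almost surely there is an infinite connected set of open sites containing circuits around every bounded region. Moreover, the probability that it meets $B(0,\rho)$ tends to $1$ as $\rho\to\infty$, uniformly over all these measures.

Two segments that join centers and are shorter than $\sqrt2$ can meet only at a common endpoint. Otherwise they would be the diagonals of a convex quadrilateral with sides at least $1$. Such a quadrilateral has an angle of at least $90^\circ$, and so a diagonal of length at least $\sqrt2$.

The horizontal crossing at an open site meets the vertical crossing at that site and at each open site next to it horizontally. The same holds with the directions exchanged. The crossings therefore combine into an infinite cluster of centers containing closed paths around every bounded region. By Lemma \ref{lem:link}, this cluster lies in one linked component. An infinite chain of linked tiles has steps shorter than $1.1$ and must meet one of these closed paths, so it shares a center with the cluster. Thus the infinite linked component is unique.

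Finally, $w(U)$ is a bounded continuous function of the packing when $U$ is bounded. By translation invariance on the torus, its mean under $\mu^{(d)}$ is $(1-vd)|U|$. For fixed large $\rho$, it follows that $w(B(0,\rho+4))<\sigma$ with probability tending to $1$ as $d\to d_{\max}$. On that event, Lemma \ref{lem:walk} puts all centers of $B(0,\rho)$ in one cluster. Letting $\rho\to\infty$ proves the last assertion of (b). \qed

\section{Low Density}\label{sec:low}

This argument works for any bounded tile in any dimension $k$. Suppose the tile lies within distance less than $\rho/2$ of its center, and let $V$ be the volume of a ball of radius $\rho$. Linked tiles have centers less than $\rho$ apart. For $T$ we may take $\rho=1.1$, so that $V<4$.

\medskip
\noindent{\em Proof of Proposition \ref{pro:low}:}
Assume $d<1/(2V)$. A tile can be added, with any orientation, at any point farther than $\rho$ from all centers. So $jZ_{n,j}\ge(n^k-mV)Z_{n,j-1}$ for $j\le m$. The $r$-point correlation function of the centers under $\mu_{n,m}$ is therefore at most
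\[
\frac{Z_{n,m-r}}{Z_{n,m}}\le\Bigl(\frac m{n^k-mV}\Bigr)^r\longrightarrow\zeta^r,\qquad\zeta:=\frac d{1-Vd}.
\]

Consider chains of $r+1$ distinct centers, with steps shorter than $\rho$, that start in a given bounded open set $U$. The existence of such a chain is an open condition. Bounding its probability by the expected number of chains, we find that it has $\mu^{(d)}$-probability at most $|U|\zeta(V\zeta)^r$. This tends to $0$ as $r\to\infty$, because $V\zeta<1$.

For a Gibbs measure the correlation functions are at most $z^r$, and the same argument applies when $Vz<1$. \qed

\section{Higher Dimensions}

For $k\ge3$, thin wires pass one another freely, so tiles can be linked at long range, much as rings are in the model of \cite{DJ}. No repairs are needed, and the proof is close in spirit to Aristoff's \cite{Ar}.

Choose an integer $\ell\ge8$ with $d_0(\ell-6)^k>200$, and put $\Lambda:=2\ell\sqrt k$. For small $a>0$, let $\Gamma$ be a finite polygonal tree built as follows.
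\begin{itemize}
\item Take unit segments from the origin, enough to come within $a/2$ of every point of the unit ball.
\item Prolong one of them to the sphere of radius $\Lambda$.
\item Continue it by a simple arc that stays within $a$ of this sphere and comes within $a/2$ of each of its points.
\end{itemize}
The tile is a regular neighborhood of $[-a,a]^k\cup\Gamma$, lying within a distance $\varepsilon\le a$ of that set. Since the set is collapsible, the tile is a polyhedral ball.

If the center of one tile is within $a/2$ of the tree of another, the two overlap. So the distance between two centers always exceeds $1$ and never equals $\Lambda$. It follows that tiles whose centers are less than $\Lambda$ apart are linked.

\begin{lem}\label{lem:insert}
One can choose $a$, $\Gamma$ and $\varepsilon$ so that the following holds. Let $U$ be a unit cube at distance at least $3$ from all centers of a packing. Then, for each orientation, a tile can be added at all centers $x\in U$ outside a set of volume $1/2$.
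\end{lem}

\begin{proof}
Since centers are more than $1$ apart, the number of old tiles that can meet the new one is bounded in terms of $k$ and $\Lambda$. Fix one of them, centered at $x_1$. An overlap with it can arise in two ways.

First, the center of one tile may be within $(\sqrt k+2)a$ of the tree of the other. As $|x-x_1|\ge3$, for small $a$ this involves only the prolonged segment and the part of the tree near the sphere. It excludes a set of $x$ of volume at most $C(k,\Lambda)a$.

Second, the two trees may come within $2\varepsilon$ of each other. Then $x$ is within $2\varepsilon$ of a finite union of parallelograms, possibly degenerate. This excludes volume at most $C(\Gamma)\varepsilon^{k-2}$.

Choose $a$ small, then $\Gamma$, and then $\varepsilon$ small.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:higher}:}
Inserting tiles one at a time in unit cubes based at points of $4\Z^k$ gives $Z_{n,m}\ge2^{-m}$. The statement about low density was proved in Section \ref{sec:low}.

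Divide space into closed cubes of side $\ell$. Centers in cubes that share a face are less than $\Lambda$ apart, so their tiles are linked. It suffices to show that any $r$ given cubes are all empty of centers with $\mu^{(d)}$-probability at most $100^{-r}$. Peierls's argument in a two-dimensional layer of cubes then gives an infinite linked component almost surely. The event in question is open, so we may work with $\mu_{n,m}$, where $m/n^k>d_0$ and $n$ is large. Let $P$ be its probability.

Suppose first that $Z_{n,m}>0$. An empty cube contains $(\ell-6)^k$ unit cubes at distance at least $3$ from its boundary. Add one tile to each of the $r$ cubes by Lemma \ref{lem:insert}. The original packing can be recovered from the result, so
\[
Z_{n,m}\,P\,\Bigl(\frac{(\ell-6)^k}2\Bigr)^r\le Z_{n,m+r}\le Z_{n,m}\Bigl(\frac{n^k}m\Bigr)^r .
\]
Hence $P\le100^{-r}$.

Suppose instead that $Z_{n,m}=0$. The labeled packings form a semialgebraic set of some dimension $q<mD$, where $D:=k(k+1)/2$ is the dimension of the space of positions. We claim that the packings in which a given cube is empty have dimension less than $q$, so that $P=0$.

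If not, they contain a smooth semialgebraic manifold of dimension $q$. Its tangent space at a point cannot contain all $D$ directions of motion of every tile. So for some $i$, the map that forgets the $i$th tile has rank at least $q-D+1$ there, and its image has at least that dimension. By Lemma \ref{lem:insert}, each packing in this image can be completed by an $i$th tile in a $D$-dimensional set of ways. The packings then have dimension at least $q+1$, a contradiction. \qed

\section{A Conjecture}

For the planar tile $T$, we have shown that there is no infinite linked component below density $1/8$, and that there is one above $d_+$. Our value of $d_+$ comes from a compactness argument and is very close to $d_{\max}$. Nothing we have proved excludes several changes of behavior in between.

\medskip
\noindent{\bf Conjecture.} {\em There is a density $d_c$ such that, under every $\mu^{(d)}$ for $T$, an infinite linked component has probability zero when $d<d_c$ and positive probability when $d_c<d<d_{\max}$.}
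\medskip

The question of \cite{BLRW} about the zipper tile below $d_1$ also remains. That tile has no analogue of Lemma \ref{lem:turn}, so a proof would seem to require showing that grain boundaries do not form a network separating the plane.

\end{document}
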